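# Wilson loops in arbitrary representations and the order of their phase transitions in Chern–Simons-matter theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider supersymmetric $U(N)$ Chern–Simons theory on a three-sphere of radius $R$, with fundamental hypermultiplets of arbitrary masses and a Fayet–Iliopoulos parameter. We obtain the Wilson loop in every irreducible representation in the decompactification limit, including representations large enough to backreact on the eigenvalues. The formula comes with an explicit two-sided error bound, valid at every $N$ and $R$, so that the large $N$ and large $R$ limits commute. We then determine which Young diagrams can have first order transitions. Symmetric and antisymmetric loops of rank proportional to $N$ cannot, contrary to an earlier claim for the antisymmetric case. We also compute the first correction to the perimeter law, for arbitrary representations at finite $N$ and for antisymmetric ones in the planar limit.

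## 1 Introduction

Localization turns the partition function and the circular Wilson loops of supersymmetric gauge theories on spheres into matrix integrals [1, 2]. With massive matter, these integrals often develop large $N$ phase transitions when the radius of the sphere is sent to infinity [3].

The basic three-dimensional example is $U(N)$ Chern–Simons theory with fundamental hypermultiplets. Barranco and Russo [4] solved the planar model with masses $\pm m$. They found third order transitions of the free energy and first order transitions of the fundamental Wilson loop. The same regimes were seen in the finite $N$ partition function in [5]. Anderson and Drukker [6] gave the limiting eigenvalue density for a general distribution of masses.

Loops in large representations are usually computed by inserting a generating function in the planar solution [7]. In four dimensions, antisymmetric loops obtained in this way have second order transitions as their rank varies [8, 9]. The work closest to ours is that of Santilli and Tierz [10], who studied the three-dimensional theory with a Fayet–Iliopoulos (FI) term; see [11] for five dimensions. They evaluated antisymmetric loops for one and two mass scales, reported transitions of both first and second order, and left the symmetric representation open. Closed formulas for general representations are known when either the matter [13] or the Chern–Simons term [14] is absent. When both are present, there are finite $N$ expressions in terms of Mordell integrals [5, 12].

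Here we treat all representations and all masses at once. Our main result is the inequality

$$
-5\,\delta\,|\mu|\;\le\;\log\frac{W_\mu}{\dim\mu}-NR\sum_{i=1}^N\Big[v^*\Big(p_i+\frac{\mu_i}{N}\Big)-v^*(p_i)\Big]\;\le\;\delta\,|\mu| .
\tag{1.1}
$$

Here $\mu$ is any highest weight of $U(N)$, $|\mu|=\sum_i|\mu_i|$ and $p_i=(N+1-2i)/N$. The function $v^*$ is piecewise quadratic and is given in (2.5). The error $\delta$ is given in (3.2), and $\delta/R\to0$ uniformly in $N$ in the decompactification limit. The proof uses no saddle point or probe approximation.

Three ingredients come from earlier work:

- For smooth convex potentials, the reduction of a $\sinh$ ensemble to a one-dimensional Coulomb gas was established by Borot, Guionnet and Kozlowski [15].
- The picture of a large Young diagram as a set of constant forces on the eigenvalues comes from the study of bubbling geometries [16].
- Our main tool is the Holley–Preston comparison inequality [17].

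The new step is a comparison of each eigenvalue with the edge of a Jacobi ensemble. It controls the position of that eigenvalue under arbitrary ordered forces, even at resonances and critical points.

Section 2 introduces the model and Section 3 proves (1.1). Section 4 derives the phase structure. There we solve the symmetric case, characterize first order transitions, and show that those reported in [10] do not occur. Section 5 gives the $1/R$ corrections, which also differ from those in [10]. Technical estimates are collected in the appendices.

## 2 Chern–Simons-matter theory with arbitrary masses

### 2.1 The matrix model

We take $N_a$ hypermultiplets of mass $m_a$, with $m_1<\dots<m_S$. In terms of dimensionless ordered eigenvalues $x_1>\dots>x_N$, the partition function and the Wilson loop are [2, 4]

$$
Z=\int d^Nx\,D_N(x)\prod_ie^{-V(x_i)},\qquad
W_\mu=\frac1Z\int d^Nx\,D_N(x)\,s_\mu(e^x)\prod_ie^{-V(x_i)},
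\tag{2.1}
$$

where $s_\mu$ is the character with highest weight $\mu_1\ge\dots\ge\mu_N$, and

$$
D_N(x)=\prod_{i<j}4\sinh^2\Big(\frac{x_i-x_j}2\Big)\mathbf 1_{x_i>x_j},\qquad
V(x)=\frac{x^2}{2g}+\sum_{a=1}^SN_a\log 2\cosh\frac{x-Rm_a}{2}.
$$

As in [4, 10], the coupling is continued to $g>0$, and the FI term to a real linear term in $V$. A shift of the eigenvalues removes the latter. It translates all the masses and multiplies $W_\mu$ by a factor independent of $g$. We assume this has been done, so the $m_a$ are unconstrained.

Measuring masses in a fixed reference unit, we set

$$
t=gN=\lambda R,\qquad \chi_a=N_a/N,\qquad \bar\chi=\sum_a\chi_a .
$$

The decompactification limit is $R\to\infty$ at fixed $\lambda$. We write $\rho_i=(N+1)/2-i$ for the Weyl vector, so that $p_i=2\rho_i/N$.

### 2.2 The limiting potential and its Legendre transform

Replacing $\log2\cosh u$ by $|u|$ turns $V(x)$ into $V_0(x)=NR\,v(x/R)$, where

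$$
v(y)=\frac{y^2}{2\lambda}+\frac12\sum_a\chi_a|y-m_a|,\qquad 0\le V-V_0\le\bar\chi N\log2 .
\tag{2.2}
$$

At $y=m_a$ the slope of $v$ jumps between the two *thresholds*

$$
\theta_a^-=c_{a-1}+\frac{m_a}\lambda,\qquad\theta_a^+=c_a+\frac{m_a}\lambda,\qquad\text{where}\quad c_a=\sum_{b\le a}\chi_b-\frac{\bar\chi}2 .
\tag{2.3}
$$

They are strictly ordered, $\theta_1^-<\theta_1^+<\theta_2^-<\cdots$.

Let $v^*(p)=\max_y[py-v(y)]$, and let $Y(p)=dv^*/dp$ be the maximizer. It equals $m_a$ on the *plateau* $[\theta_a^-,\theta_a^+]$ and has slope $\lambda$ elsewhere. With $(u)_+=\max(u,0)$,

$$
Y(p)=\lambda\Big\{p-c_0-\sum_a\big[(p-\theta_a^-)_+-(p-\theta_a^+)_+\big]\Big\},
\tag{2.4}
$$

$$
v^*(p)=\frac\lambda2\Big\{(p-c_0)^2-\sum_a\big[(p-\theta_a^-)_+^2-(p-\theta_a^+)_+^2\big]\Big\}-\frac12\sum_a\chi_am_a .
\tag{2.5}
$$

## 3 Wilson loop in an arbitrary representation

### 3.1 Position of the eigenvalues

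For real $\nu_1\ge\dots\ge\nu_N$, let $Z(\nu)$ be the partition function with $e^{\nu\cdot x}$ inserted, and let $\langle\cdot\rangle_\nu$ be the corresponding average. We show that, for all $i$ and all values of the parameters,

$$
\Big|\langle x_i\rangle_\nu-R\,Y\Big(p_i+\frac{\nu_i}N\Big)\Big|\le\delta,
\tag{3.1}
$$

where

$$
\delta=4+3\sqrt g+2\log(1+t)+\log(1+\bar\chi t).
\tag{3.2}
$$

We use the following form of the Holley–Preston inequality [17]. Suppose two probability densities on $\mathbb R^n$ satisfy

$$
F_1(x)F_2(y)\le F_1(x\wedge y)\,F_2(x\vee y)\quad\text{for all }x,y,
\tag{3.3}
$$

where $\wedge$ and $\vee$ are the componentwise minimum and maximum. Then the mean of any increasing integrable function under $F_1$ is at most its mean under $F_2$.

The measure factor satisfies

$$
D_n(x)D_n(y)\le D_n(x\wedge y)D_n(x\vee y).
\tag{3.4}
$$

Indeed, passing from $(x,y)$ to $(x\wedge y,x\vee y)$ replaces the two numbers $x_i-x_j$ and $y_i-y_j$ by two numbers lying between them, with the same sum. Since $\sinh^2(u/2)\mathbf 1_{u>0}$ is log-concave, the product of its two values cannot decrease.

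Now fix $i$, and put $p=p_i+\nu_i/N$ and $n=N-i+1$.

**(i) A point beyond which the force is large.** Let $x_0=RY(p)$, and let $\epsilon_a=1$ if $x_0\ge Rm_a$ and $\epsilon_a=-1$ otherwise. By the definition of $Y$,

$$
Np\le \frac{x_0}g+\frac12\sum_aN_a\epsilon_a .
$$

Take $L=\log(1+\bar\chi t)$. From $\tanh(u/2)=1-2/(1+e^u)$ we get

$$
V'(x_0+L)\ge Np+\frac Lg-\frac{\bar\chi N}{1+e^L}\ge Np,
$$

where the last step uses $L\ge\bar\chi t/(1+\bar\chi t)$. Since $V''\ge1/g$, for any $\kappa>0$ we have

$$
V'(x)\ge Np+2\kappa\qquad\text{for }x\ge b:=RY(p)+L+2\kappa g .
\tag{3.5}
$$

**(ii) Comparison with a solvable model.** Condition on $x_1,\dots,x_{i-1}$. The remaining $n$ eigenvalues have density $F_1\propto D_n\prod_{j\ge i}\varphi_j(x_j)$, with

$$
\varphi_j(x)=e^{-V(x)+(\nu_j-i+1)x}\prod_{l<i}\big(1-e^{x-x_l}\big)_+^2 .
$$

We compare it with $F_2\propto D_n\prod_{j\ge i}\psi(x_j)$, where

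$$
\psi(x)=e^{-(n-1+2\kappa)x}\,\mathbf 1_{x>b}.
$$

On $(b,\infty)$ the ratio $\varphi_j/\psi$ is nonincreasing. The product over $l$ is nonincreasing, and the rest has logarithmic derivative

$$
-V'(x)+\nu_j+N+1-2i+2\kappa\;\le\;-V'(x)+Np+2\kappa\;\le\;0,
$$

by $\nu_j\le\nu_i$ and (3.5). It follows that $\varphi_j(x)\psi(y)\le\varphi_j(x\wedge y)\psi(x\vee y)$ for all real $x,y$. Together with (3.4), this gives (3.3).

The density $F_2$ does not depend on the conditioning. Hence $\langle x_i\rangle_\nu$ is at most the mean of the largest coordinate under $F_2$.

**(iii) The Jacobi ensemble.** In the variables $z_j=e^{b-x_j}\in(0,1)$, the density $F_2$ becomes

$$
\text{const}\times\prod_{j<l}(z_j-z_l)^2\prod_jz_j^{2\kappa-1}.
\tag{3.6}
$$

Appendix A shows that in this ensemble

$$
\langle-\log z_{\min}\rangle\le\frac{\log2}\kappa+2+2\log\Big(1+\frac n\kappa\Big).
\tag{3.7}
$$

Choose $\kappa=1/g+1/\sqrt g$. Then $2\kappa g=2+2\sqrt g$, $1/\kappa\le\sqrt g$ and $n/\kappa\le t$. Adding $b$ to (3.7) gives $\langle x_i\rangle_\nu\le RY(p)+\delta$.

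The lower bound is the same statement for the reflected model $x_i\to-x_{N+1-i}$, $\nu_i\to-\nu_{N+1-i}$, $m_a\to-m_a$. This proves (3.1).

### 3.2 Evaluation of the Wilson loop

We extract the highest weight from the character:

$$
s_\mu(e^x)=e^{\mu\cdot x}P_\mu(x),\qquad P_\mu(x)=\sum_\omega e^{-(\mu-\omega)\cdot x},
$$

where $\omega$ runs over the weights, counted with multiplicity. Then

$$
W_\mu=\frac{Z(\mu)}{Z(0)}\,\langle P_\mu\rangle_\mu .
\tag{3.8}
$$

For the first factor we switch on the forces gradually:

$$
\log\frac{Z(\mu)}{Z(0)}=\int_0^1ds\sum_i\mu_i\langle x_i\rangle_{s\mu}.
$$

Inserting (3.1) and using $Y=dv^*/dp$, we find

$$
\Big|\log\frac{Z(\mu)}{Z(0)}-\mathcal L(\mu)\Big|\le\delta|\mu|,\qquad
\mathcal L(\mu):=NR\sum_i\Big[v^*\Big(p_i+\frac{\mu_i}N\Big)-v^*(p_i)\Big].
\tag{3.9}
$$

For the second factor, recall that $\mu-\omega$ is a nonnegative combination of simple roots. Thus $P_\mu$ is a nonincreasing function of the gaps $x_i-x_{i+1}$. In particular $P_\mu\le\dim\mu$ on the domain of integration, which gives the upper bound in (1.1).

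For the lower bound, put $y_i=RY(p_i+\mu_i/N)$. Every weight satisfies $|\mu-\omega|\le2|\mu|$, so Jensen's inequality and (3.1) give

$$
\langle P_\mu\rangle_\mu\ge P_\mu(\langle x\rangle_\mu)\ge e^{-2\delta|\mu|}P_\mu(y).
$$

The slope of $Y$ is at most $\lambda$, so $y_i-y_{i+1}\le g(2+\mu_i-\mu_{i+1})$. Therefore $P_\mu(y)\ge P_\mu(2g\rho+g\mu)$. Appendix B proves the character estimate

$$
P_\mu(2g\rho+g\mu)\ge[e(1+t)]^{-3|\mu|}\dim\mu .
\tag{3.10}
$$

Since $3+3\log(1+t)\le2\delta$, we conclude that $\langle P_\mu\rangle_\mu\ge e^{-4\delta|\mu|}\dim\mu$. With (3.8) and (3.9), this proves (1.1).

At fixed $\lambda$ and bounded $\bar\chi$, the result reads

$$
\boxed{\;\log\frac{W_\mu}{\dim\mu}=\mathcal L(\mu)+R|\mu|\;O\Big(\frac{\log R}{R}+\frac1{\sqrt{NR}}\Big).\;}
\tag{3.11}
$$

The implied constant is independent of $N$, of $\mu$, and of the number and values of the masses.

### 3.3 Pure Chern–Simons theory

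Without matter, $\mathcal L(\mu)=\frac g2\mu\cdot(\mu+4\rho)$. The exact answer [13] can be written as

$$
W_\mu=e^{\mathcal L(\mu)}P_\mu(g\rho).
\tag{3.12}
$$

For the fundamental representation at large $N$, this gives $W/N=e^{\mathcal L}(1-e^{-t})/t$. A term of order $\log t$ in $\delta$ is therefore unavoidable.

## 4 Phase structure

In this section $N,R\to\infty$ at arbitrary relative rates, with $\lambda$, $m_a$ and $\chi_a$ fixed. The order of a transition is the order of the first discontinuous $\lambda$-derivative of the limit. The jumps quoted are absolute values for a single threshold crossing. Simultaneous crossings add, with the signs in (2.5).

### 4.1 Free energy

The elementary bounds of Appendix C give

$$
-\frac{\log Z}{N^2R}\longrightarrow-\frac12\int_{-1}^1v^*(p)\,dp .
\tag{4.1}
$$

By (2.5), the critical couplings are the positive solutions of $\theta_a^\pm=1$ or $\theta_a^\pm=-1$. At each of them the third derivative jumps by $|m_a|^3/2\lambda^5$. For two opposite masses this reproduces the jumps in [4].

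If $\bar\chi<2$, each nonzero mass gives two critical couplings, in agreement with the generic count of $2S+1$ phases in [10]. If $\bar\chi>2$, a threshold may cross both ends of $[-1,1]$, or neither.

### 4.2 Antisymmetric representations

For $\mu=(1^k)$ with $k/N\to f\in(0,1)$, we have $\log\dim\mu=O(N)$, and (3.11) gives

$$
\frac{\log W_{(1^k)}}{NR}\longrightarrow w_A(f)=\frac12\big[v^*(1)-v^*(1-2f)\big].
\tag{4.2}
$$

When $N\to\infty$ first, this also follows from the zero-temperature Fermi gas formula of [9].

The function $w_A$ is continuously differentiable in $\lambda$, in $f$ and in the masses. Its second $\lambda$-derivative jumps by $m_a^2/2\lambda^3$ when a threshold crosses $1$ or $1-2f$. **There is no first order transition, for any masses or FI parameter.** The transitions of the free energy at $\theta_a^\pm=-1$ are not seen by the loop at all.

This disagrees with Section 6 of [10], and the discrepancy can be located. There the support is $[-A,B]$, and the substitution $y'=AR(y-z)$ is made in an integral $\mathcal I_1$ with lower limit $y=-B/A$. The new lower limit is written as $-BR(1+z)$, whereas it is $-R(B+Az)$. The two agree only for $A=B$, which explains why first order transitions appeared precisely for asymmetric supports.

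For example, take one mass $m_1<0$ with $\chi_1=\chi<1$. A first order transition is reported in [10] at $\lambda=|m_1|/(1+\chi/2)$. On both sides of that point, (4.2) gives the same analytic expression $w_A=\lambda f(1-\chi/2-f)$.

Formula (4.2) also covers the values of $f$ for which no saddle point was found in [10]. In the model with opposite masses, these are values for which $1-2f$ lies on a plateau. There $w_A$ is linear in $f$ with slope $m_a$, as in four-dimensional SQCD [9].

### 4.3 Symmetric and rectangular representations

For $\mu=(k)$ with $k/N\to f>0$, only the first term of $\mathcal L$ is present:

$$
\frac{\log W_{(k)}}{NR}\longrightarrow w_S(f)=v^*(1+f)-v^*(1).
\tag{4.3}
$$

The transitions occur when a threshold crosses $1$ or $1+f$. They are of second order, with jump $m_a^2/\lambda^3$.

In the model of [4], with masses $\pm1$ and $\chi_1=\chi_2=\chi<1$, we have for $p\ge0$

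$$
v^*(p)=\frac\lambda2\Big[p^2-\big(p-\lambda^{-1}\big)_+^2+\big(p-\chi-\lambda^{-1}\big)_+^2\Big]-\chi .
$$

The symmetric loop therefore has the critical couplings

$$
\lambda=\frac1{1+f},\qquad 1,\qquad\frac1{1+f-\chi},\qquad\frac1{1-\chi}.
$$

The first lies inside the weak coupling phase of the vacuum. It arises because the loop pulls the largest eigenvalue onto the resonance before the others reach it.

A rectangle with $rN$ rows and $fN$ columns displaces a finite fraction of the eigenvalues. Here $\log\dim\mu=O(N^2)$, and

$$
\frac{\log W_\mu}{N^2R}\longrightarrow\frac12\int_{1-2r}^1\big[v^*(p+f)-v^*(p)\big]dp .
\tag{4.4}
$$

The transitions are now of third order. They occur when a threshold crosses $1$, $1+f$, $1-2r$ or $1+f-2r$, one value for each corner of the rectangle.

### 4.4 A generic Young diagram

To a nonempty partition $\mu$ we associate the probability measure

$$
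\sigma_\mu(dp)=\frac N{|\mu|}\sum_i\mathbf 1_{p_i<p<p_i+\mu_i/N}\,dp,
\qquad\text{so that}\qquad
\mathcal L(\mu)=R|\mu|\int Y\,d\sigma_\mu .
$$

Up to shifts of order $1/N$, it is the distribution of $1+(j-2i)/N$ over the boxes $(i,j)$. Consider any sequence of diagrams with $\mu_1=O(N)$ for which $\sigma_\mu$ converges weakly to some $\sigma$. By (3.11),

$$
\frac1{R|\mu|}\log\frac{W_\mu}{\dim\mu}\longrightarrow\Omega(\lambda)=\int Y(p)\,\sigma(dp).
\tag{4.5}
$$

We claim that the density of $\sigma_\mu$ is at most $2/|p-1|$. Suppose $r\ge1$ rows contribute at $p$, so that the density there is $Nr/|\mu|$.

- If $p>1$, each of these rows is longer than $N(p-1)$. Hence $|\mu|\ge rN(p-1)$.
- If $p<1$, let $i_0$ and $i_1\ge i_0+r-1$ be the first and last of these rows. From $p_{i_0}<p$ we get $i_0>N(1-p)/2$. Also $\mu_{i_1}>N(p_{i_0}-p_{i_1})\ge2(r-1)$, so $\mu_{i_1}\ge r$. Hence $|\mu|\ge i_1\mu_{i_1}\ge rN(1-p)/2$.

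This proves the claim, and shows that $\sigma$ can have an atom only at $p=1$.

By (2.4), $\partial_\lambda Y(p)$ is locally bounded. It is continuous in $\lambda$ except for a jump of size $|m_a|/\lambda$ when $\theta_a^\pm=p$. Dominated convergence in (4.5) then gives the following criterion.

> The limit $\Omega$ has a first order transition at $\lambda$ if and only if $\sigma(\{1\})>0$ and one of the thresholds $\theta_a^\pm$, with $m_a\neq0$, equals $1$. The derivative then jumps by $\sigma(\{1\})\,|m_a|/\lambda$.

Diagrams with $o(N)$ rows and $o(N)$ columns have $\sigma$ concentrated at $p=1$, and behave like the fundamental loop of [4]. Diagrams with of order $N^2$ boxes have density bounded by $N^2/|\mu|$, so they never have first order transitions.

## 5 $O(1/R)$ corrections to the Wilson loop

### 5.1 Arbitrary representation at finite $N$

Fix $N$ and $\mu$, and put $\ell=\mu+\rho$ and $q_i=p_i+\mu_i/N$. Assume that no $q_i$ is a threshold. Let $I_a$ be the set of indices with $\theta_a^-<q_i<\theta_a^+$, and let $n_a=|I_a|$. We call the remaining $n_0$ indices free.

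The integrand of $ZW_\mu$ is $T(x)\prod_ie^{Nq_ix_i-V(x_i)}$, where on the ordered domain

$$
T(x)=e^{-(\ell+\rho)\cdot x}\det(e^{\ell_ix_j})\det(e^{\rho_ix_j})=P_\mu(x)\prod_{i<j}(1-e^{x_j-x_i})^2\le\dim\mu .
$$

Substitute $x_i=Rm_a+u_i$ for $i\in I_a$, and $x_i=RY(q_i)+\sqrt g\,\xi_i$ for free $i$. After extracting $e^{NR\sum_iv^*(q_i)}$, the inequality $V\ge V_0$ bounds the integrand by

$$
\dim\mu\,\prod e^{-\xi_i^2/2}\prod e^{-c|u_i|},
$$

with $c>0$ independent of $R$. Dominated convergence therefore applies.

As $R\to\infty$, the free eigenvalues and the clusters $I_a$ move infinitely far apart, and both determinants factorize into blocks. Each free eigenvalue gives a Gaussian integral. Each cluster has one-body weight $e^{-N\theta_a^-u}(1+e^u)^{-N_a}$. By Andréief's identity,

$$
ZW_\mu=(2\pi g)^{n_0/2}\,e^{NR\sum_iv^*(q_i)}\prod_aJ_a\;\big(1+o(1)\big),
\tag{5.1}
$$

$$
J_a=\det_{i,j\in I_a}\int du\,\frac{e^{(\ell_i+\rho_j-N\theta_a^-)u}}{(1+e^u)^{N_a}} .
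$$

Let $\rho_a^-$ and $\rho_a^+$ be the smallest and largest $\rho_j$ with $j\in I_a$. Write $\rho_j=\rho_a^-+r$, with $0\le r<n_a$, and $\alpha_i=\ell_i+\rho_a^--N\theta_a^-$. Column operations replace $e^{ru}$ by $(1+e^u)^r$, and the entries become

$$
\frac{\Gamma(\alpha_i)\,\Gamma(N_a-r-\alpha_i)}{\Gamma(N_a-r)} .
$$

After removing row and column factors, a Vandermonde determinant remains:

$$
J_a=\prod_{\substack{i<j\\ i,j\in I_a}}(\ell_i-\ell_j)\;
\frac{\prod_{i\in I_a}\Gamma(\ell_i+\rho_a^--N\theta_a^-)\,\Gamma(N\theta_a^+-\ell_i-\rho_a^+)}{\prod_{r=0}^{n_a-1}\Gamma(N_a-r)} .
\tag{5.2}
$$

If no $p_i$ is a threshold either, dividing by the case $\mu=0$ gives $W_\mu$ with its full prefactor. Each $J_a$ is a Wilson loop integral of $\mathcal N=4$ $U(n_a)$ SQCD, of the type evaluated in [14]. Large mass factorizations of this kind are familiar for partition functions [18].

### 5.2 Antisymmetric representation at large $N$

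We now send $N\to\infty$ first, as in [10], and assume that neither $1$ nor $-1$ is a threshold. In this subsection we rely on the standard planar formalism.

The planar density $\varrho$ is supported on a single interval $[x_-,x_+]$. In a gap the effective potential would be strictly convex and equal to its minimum at both ends, which is impossible. The formula of [7] is

$$
w_R(f):=\lim_{N\to\infty}\frac{\log W_{(1^k)}}N=\min_s\Big[fs+\int dx\,\varrho(x)\log(1+e^{x-s})\Big].
$$

The derivative $w_R'(f)$ is the minimizing $s$, and $w_R(0)=0$. Therefore

$$
w_R(f)=\frac12\int_{1-2f}^1G^{-1}(p)\,dp,\qquad G(s)=\int dx\,\varrho(x)\tanh\frac{s-x}2 .
\tag{5.3}
$$

**The resolvent.** The function $G$ is bounded and analytic on the cylinder $s\sim s+2\pi i$, cut along $[x_-,x_+]+i\pi$. The saddle point equation is $G(x+i\pi)+G(x-i\pi)=2V'(x)/N$ on the cut. Its unique bounded solution is the resolvent of [4], extended to arbitrary masses $M_a=Rm_a$:

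$$
G(s)=\frac{s-2\eta(s)}t+\sum_a\frac{\chi_a}2K_a(s),\qquad
K_a(s)=\frac{\cosh\frac{s-M_a}2-Q(s)/Q(M_a)}{\sinh\frac{s-M_a}2},
\tag{5.4}
$$

$$
\sinh\eta(s)=\frac{\sinh\big(\frac s2-\frac{x_++x_-}4\big)}{\cosh\frac{x_+-x_-}4},\qquad
Q(s)^2=\cosh\frac{s-x_-}2\cosh\frac{s-x_+}2 .
$$

To verify this, note that the terms containing $\eta$ and $Q$ have opposite signs on the two sides of the cut, and that the poles at $s=M_a$ cancel.

**The endpoints.** The conditions $G(\pm\infty)=\pm1$ read

$$
\frac2t\log\frac{e^{\pm x_-/2}+e^{\pm x_+/2}}2+\sum_a\chi_a\Big(\frac12-\gamma_a^\pm\Big)=1,
\tag{5.5}
$$

where $\gamma_a^\pm=\big[(1+e^{\pm(x_--M_a)})(1+e^{\pm(x_+-M_a)})\big]^{-1/2}$.

For the upper sign, the first term is $x_+/t+O(1/R)$. Moreover $\gamma_a^+$ tends exponentially to $0$ or to $1$ as $x_+-M_a$ tends to $+\infty$ or to $-\infty$. So at any limit point of $x_+/R$, the value $1$ lies between the one-sided slopes of $v$. This means $x_+/R\to Y(1)$.

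If $Y(1)$ is not a mass, (5.5) gives $x_+=RY(1)+O(1)$. If $Y(1)=m_a$, it gives $\gamma_a^+\to(\theta_a^+-1)/\chi_a\in(0,1)$, which forces $x_+=M_a+O(1)$. The other endpoint is analogous. Thus $x_\pm=RY(\pm1)+O(1)$, and for each plateau that meets $(-1,1)$,

$$
\chi_a\gamma_a^+\to(\theta_a^+-1)_+,\qquad\chi_a\gamma_a^-\to(-1-\theta_a^-)_+ .
\tag{5.6}
$$

**Near a resonance.** For such a plateau, put $s=M_a+u$, $z=e^u$ and $\tau=(1-K_a)/2$. At fixed $u$, (5.4) gives $G=\theta_a^+-\chi_a\tau+o(1)$. The definition of $K_a$ is equivalent to $\sqrt z\,Q(s)/Q(M_a)=\tau z+1-\tau$. Squaring it gives

$$
(\gamma_a^-)^2+\big[1-(\gamma_a^+)^2-(\gamma_a^-)^2\big]z+(\gamma_a^+)^2z^2=(\tau z+1-\tau)^2 .
$$

One root is $z=1$, for every $\tau$. The other is

$$
z=\frac{(1-\tau)^2-(\gamma_a^-)^2}{\tau^2-(\gamma_a^+)^2}.
$$

By (5.6), $G(M_a+u)$ converges to the inverse of the function $u=h(p)$, where

$$
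h(p)=\log\frac{(p-\theta_a^-)^2-(-1-\theta_a^-)_+^2}{(\theta_a^+-p)^2-(\theta_a^+-1)_+^2},\qquad p\in(\theta_a^-,\theta_a^+)\cap(-1,1).
\tag{5.7}
$$

We set $h=0$ off the plateaus. Appendix D shows that these local limits can be inserted in (5.3), and that nothing else contributes at order $R^0$. The result is

$$
\boxed{\;w_R(f)=\frac R2\big[v^*(1)-v^*(1-2f)\big]+\frac12\int_{1-2f}^1h(p)\,dp+o(1).\;}
\tag{5.8}
$$

### 5.3 Analysis of the correction

Consider a plateau contained in $(-1,1)$, a fraction $\tau$ of which lies above $1-2f$. Its contribution to (5.8) is the entropy

$$
-\chi_a\big[\tau\log\tau+(1-\tau)\log(1-\tau)\big].
$$

This vanishes when the resonance is empty or completely filled.

In the model with masses $\pm1$, the term of order $R^0$ therefore vanishes for $\lambda<1$, where [10] finds $f\log4$. It also vanishes for $\lambda>1/(1-\chi)$ whenever $1-2f$ is off the plateaus. The computation in [10] moves the endpoints while keeping the density flat, which spoils its normalization.

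There are two independent checks of (5.8).

First, in pure Chern–Simons theory the factor $P_{(1^k)}(g\rho)$ in (3.12) is a Gaussian binomial coefficient. It lies between $1$ and $\prod_{j\ge1}(1-e^{-gj})^{-1}\le e^{\pi^2N/6t}$, so there is no term of order $R^0$.

Second, lengthen the column by one box in row $i$, inside a cluster that already holds $r$ boxes. Then (5.2) is multiplied by

$$
\frac{n_a-r}{r+1}\cdot\frac{\rho_i+\rho_a^--N\theta_a^-}{N\theta_a^+-\rho_i-\rho_a^+-1}.
$$

As $N\to\infty$ with $p_i\to p$, this tends to $e^{h(p)}$, as (5.8) requires.

## 6 Outlook

The bound (1.1) holds through the critical points, but the corrections of Section 5 were derived away from them. The crossover functions at criticality remain to be found, as does the planar correction for general Young diagrams.

The argument of Section 3 rests on convexity and on one solvable comparison model, so it may extend to squashed spheres and other classical gauge groups. It does need a positive measure. It therefore says nothing directly about the oscillatory integral at real Chern–Simons level.

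## A The edge of the Jacobi ensemble

Let $H(\zeta)$ be the divided difference of the function $\zeta^{n-1+\kappa}$ at positive points $\zeta_1,\dots,\zeta_n$. By the Hermite–Genocchi formula, it is a positive multiple of the average of $(\sum_j\tau_j\zeta_j)^\kappa$ over the simplex. It therefore increases in each argument, and

$$
H(\zeta)\ge H(\zeta_{\max},0,\dots,0)=\zeta_{\max}^\kappa .
$$

For $\zeta_j=1/z_j$ we have $H=\det(z_j^{e_l})/\det(z_j^{\,l})$, where $l=0,\dots,n-1$ and $e=(-\kappa,1,\dots,n-1)$. Andréief's identity and Cauchy's determinant give its mean in the ensemble (3.6):

$$
\langle z_{\min}^{-\kappa}\rangle\le\langle H\rangle
=\frac{\det_{l,j=0}^{n-1}\,(2\kappa+e_l+j)^{-1}}{\det_{l,j=0}^{n-1}\,(2\kappa+l+j)^{-1}}
=\prod_{j=1}^{n-1}\frac{j+\kappa}j\;\prod_{j=0}^{n-1}\frac{j+2\kappa}{j+\kappa}.
$$

The logarithm of the right-hand side is at most

$$
\log2+2\int_0^n\log\Big(1+\frac\kappa u\Big)du\;\le\;\log2+2\kappa+2\kappa\log\Big(1+\frac n\kappa\Big).
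$$

Jensen's inequality now gives (3.7).

## B A lower bound on the character

Let $k_0=\lfloor1/g\rfloor$. Write $\mu=\alpha+\beta$, where $\alpha_i$ is $\mu_i$ truncated to the interval $[-k_0,k_0]$. Both $\alpha$ and $\beta$ are dominant.

Adding the highest weight Gelfand–Tsetlin pattern of $\beta$ maps the patterns of $\alpha$ injectively to patterns of $\mu$, and shifts their weights by $\beta$. Hence $P_\mu\ge P_\alpha$. The weights $\omega$ of $\alpha$ have entries in $[-k_0,k_0]$, so $g(\alpha-\omega)\cdot\mu\le2|\mu|$. Therefore

$$
P_\mu(2g\rho+g\mu)\ge e^{-2|\mu|}P_\alpha(2g\rho).
\tag{B.1}
$$

Put $\phi(u)=u/(1-e^{-u})$. The Weyl character and dimension formulas give

$$
\frac{\dim\alpha}{P_\alpha(2g\rho)}=\prod_{i<j}\frac{\phi\big(2g(\alpha_i-\alpha_j+j-i)\big)}{\phi\big(2g(j-i)\big)} .
$$

For $u>0$ we have

$$
(\log\phi)'(u)=\frac1u-\frac1{e^u-1}\le\min\Big(\frac12,\frac1u\Big)\le\frac2{2+u}.
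$$

It follows that

$$
\log\frac{\dim\alpha}{P_\alpha(2g\rho)}
\le\sum_{i<j}\frac{2g\,[(\alpha_i)_++(-\alpha_j)_+]}{1+g(j-i)}
\le|\alpha|\sum_{d=1}^N\frac{2g}{1+gd}\le2|\mu|\log(1+t).
\tag{B.2}
$$

Finally, the representation $\mu$ occurs in $\alpha\otimes\beta$. By Pieri's rule, $\beta$ occurs in a product of symmetric powers, of degrees $|\beta_i|$, of the fundamental or its dual. If $\beta_i\ne0$ then $|\mu_i|>1/g$, that is, $N/|\mu_i|<t$. Thus

$$
\frac{\dim\mu}{\dim\alpha}\le\dim\beta\le\prod_{i:\,\beta_i\ne0}\binom{N+|\mu_i|}{|\mu_i|}\le[e(1+t)]^{|\mu|}.
\tag{B.3}
$$

Combining (B.1)–(B.3) proves (3.10).

## C Bounds on the partition function

The integrand of $Z$ is $\prod_{i<j}(1-e^{x_j-x_i})^2\prod_ie^{Np_ix_i-V(x_i)}$. Put $x_i=RY(p_i)+u_i$. Since $V\ge V_0$ and $V_0-x^2/2g$ is convex,

$$
Np_ix_i-V(x_i)\le NRv^*(p_i)-\frac{u_i^2}{2g}.
$$

Hence $Z\le(2\pi g)^{N/2}e^{NR\sum_iv^*(p_i)}$.

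For a lower bound, restrict the integral to $0\le u_i-(N-i)/N\le1/2N$. This region has volume $(2N)^{-N}$. On it, $1-e^{x_j-x_i}\ge(j-i)/4N$ for $i<j$, and

$$
Np_ix_i-V(x_i)\ge NRv^*(p_i)-\frac1{2g}-2\bar\chi N .
$$

Since $\sum_{i<j}\log\frac{4N}{j-i}\le N^2(1+\log4)$, we obtain

$$
\log Z\ge NR\sum_iv^*(p_i)-CN^2\Big(1+\bar\chi+\frac1t\Big)
$$

with an absolute constant $C$. The two bounds imply (4.1).

## D The large radius limit of the planar integral

Let $G_\infty(s)$ be $v'(s/R)$ truncated to $[-1,1]$, and let $p_0=1-2f$. By Fubini's theorem,

$$
\int_{p_0}^1\big[G^{-1}(p)-RY(p)\big]dp=\int_{\mathbb R}\big[\max(G_\infty,p_0)-\max(G,p_0)\big]ds .
\tag{D.1}
$$

Let $d(s)$ be the distance from $s$ to $\{x_-,x_+\}$. We claim that, for large $R$ and all real $s$,

$$
|G(s)-G_\infty(s)|\le\frac CR\,e^{-d(s)/2}+C\sum_ae^{-|s-M_a|/2}.
\tag{D.2}
$$

On $[x_-,x_+]$ we have $|\eta|\le|\sinh\eta|\le e^{-d/2}$. Since $Q$ is proportional to $\cosh\eta$, also $Q(s)/Q(M_a)\le\sqrt2$. Moreover $|(\log Q)'|\le\frac12$ implies $|K_a|\le1$. These two facts give

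$$
|K_a(s)-\operatorname{sign}(s-M_a)|\le Ce^{-|s-M_a|/2}.
$$

Then (D.2) follows on this interval from (5.4) and $|G|<1$.

For $s>x_+$, the definition of $G$ gives $1-G(s)\le2e^{x_+-s}\,[1-G(x_+)]$, while $G_\infty=1$ beyond $x_++O(1)$. If $Y(1)$ is not a mass, both $1-G(x_+)$ and $1-G_\infty(x_+)$ are $O(1/R)$, and the first term of (D.2) suffices. If $Y(1)=m_a$, then $x_+=M_a+O(1)$ and the second term suffices. The region $s<x_-$ is symmetric.

The first term of (D.2) integrates to $O(1/R)$. The second allows dominated convergence in (D.1) around each $M_a$. If the plateau does not meet $(-1,1)$, the local limit of $G-G_\infty$ is zero. Otherwise $G$ tends to $h^{-1}$, and $G_\infty$ tends to the step function at $u=0$ with the same limits at infinity. Applying Fubini's theorem once more, (D.1) converges to $\int_{p_0}^1h(p)\,dp$. This proves (5.8).

## References

[1] V. Pestun, *Localization of gauge theory on a four-sphere and supersymmetric Wilson loops*, arXiv:0712.2824.

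[2] A. Kapustin, B. Willett and I. Yaakov, *Exact results for Wilson loops in superconformal Chern–Simons theories with matter*, arXiv:0909.4559.

[3] J. G. Russo and K. Zarembo, *Massive N=2 gauge theories at large N*, arXiv:1309.1004.

[4] A. Barranco and J. G. Russo, *Large N phase transitions in supersymmetric Chern–Simons theory with massive matter*, arXiv:1401.3672.

[5] J. G. Russo, G. A. Silva and M. Tierz, *Supersymmetric U(N) Chern–Simons-matter theory and phase transitions*, arXiv:1407.4794.

[6] L. Anderson and N. Drukker, *More large N limits of 3d gauge theories*, arXiv:1701.04409.

[7] S. A. Hartnoll and S. P. Kumar, *Higher rank Wilson loops from a matrix model*, hep-th/0605027.

[8] X. Chen-Lin and K. Zarembo, *Higher rank Wilson loops in N=2\* super-Yang–Mills theory*, arXiv:1502.01942.

[9] J. G. Russo and K. Zarembo, *Wilson loops in antisymmetric representations from localization in supersymmetric gauge theories*, arXiv:1712.07186.

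[10] L. Santilli and M. Tierz, *Phase transitions and Wilson loops in antisymmetric representations in Chern–Simons-matter theory*, arXiv:1808.02855.

[11] L. Santilli, *Phases of five-dimensional supersymmetric gauge theories*, arXiv:2103.14049.

[12] L. Santilli and M. Tierz, *Exact results and Schur expansions in quiver Chern–Simons-matter theories*, arXiv:2008.00465.

[13] Y. Dolivet and M. Tierz, *Chern–Simons matrix models and Stieltjes–Wigert polynomials*, hep-th/0609167.

[14] M. Tierz, *Wilson loops and free energies in 3d N=4 SYM: exact results, exponential asymptotics and duality*, arXiv:1804.10845.

[15] G. Borot, A. Guionnet and K. K. Kozlowski, *Asymptotic expansion of a partition function related to the sinh-model*, arXiv:1412.7721.

[16] S. Yamaguchi, *Bubbling geometries for half BPS Wilson lines*, hep-th/0601089; T. Okuda, *A prediction for bubbling geometries*, arXiv:0708.3393; N. Halmagyi and T. Okuda, *Bubbling Calabi–Yau geometry from matrix models*, arXiv:0711.1870.

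[17] C. J. Preston, *A generalization of the FKG inequalities*, Commun. Math. Phys. 36 (1974) 233; S. Karlin and Y. Rinott, *Classes of orderings of measures and related correlation inequalities I*, J. Multivariate Anal. 10 (1980) 467.

[18] K. Shimizu, *Aspects of massive gauge theories on three sphere in infinite mass limit*, arXiv:1809.03679.
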